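\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\bar E}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\title{Kinetic Theory of the Viscous Early Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Friedmann-Robertson-Walker Universe filled with a classical gas of mass $m$ and constant cross section $\sigma$, we determine the effect of bulk viscosity from the nonlinear Einstein-Boltzmann equations, with no fluid closure. Assuming only that the energy density is finite after the Big Bang, we prove that the gas starts in thermal equilibrium, and that the particle number and the curvature select exactly one solution. Its viscous pressure obeys Eckart's law, $\Pi=-3\eta H$, with a relative error of order $H/n\sigma$. The error bound is uniform from the singularity to any fixed value of $m/T$. Viscosity leaves the curvature parameter unchanged and speeds up the early expansion. To leading order, it multiplies the ideal scale factor by $1+\frac{11}{7560}(m/T)^4H/n\sigma$, a correction that grows as $t^{5/2}$.
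\end{abstract}

\section{Introduction}

We take the Early Universe to be homogeneous and isotropic, and fill it with one species of classical particles of mass $m>0$. The momenta are distributed isotropically. The particles scatter elastically and isotropically with a constant total cross section $\sigma$, as relativistic hard spheres. There are no phase transitions, and natural units are used. Neither thermal equilibrium nor a constitutive law for the pressure is assumed.

Tawfik~\cite{taw} asked how the bulk viscosity $\eta$ changes the scale factor $a$, the Hubble parameter $H$ and the curvature parameter $k$. Adding a viscous work term to a Newtonian energy balance, he obtained $a\propto t^{1/3}$ and an $\eta$-dependent $k$, and he estimated $\eta$ for the gas just described. Relativistic treatments usually postulate Eckart's law~\cite{eck} or a causal extension of it~\cite{hs}, or obtain it from a formal Chapman-Enskog expansion~\cite{dg,sem}. These approaches do not control their error at the singularity.

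The closest results on the Einstein-Boltzmann equations concern massless particles, which have no bulk viscosity. Tod~\cite{tod} argued formally that a collision kernel growing with energy forces equilibrium at the singularity. Lee, Nungesser and Tod~\cite{lnt} constructed solutions from the singularity for a range of soft cross sections, where the initial distribution is free; see also~\cite{lnst}. They pointed out that hard spheres lie outside their method, because the collision time runs to $-\infty$. For hard spheres, the exact massless solution of~\cite{baz} and the recent theorems of~\cite{stv,lln} describe the evolution to the future of a regular time.

In this work, we treat massive hard spheres all the way back to the singularity. We classify the solutions, prove Eckart's law for them and calculate its effect on $a(t)$ and $H(t)$. The three results are stated in section~\ref{s:res} and proved in sections~\ref{s:col}--\ref{s:hub}. The high-temperature value of $\eta$ that enters them is due to Wagner, Ambru\c{s} and Moln\'ar~\cite{wam}.

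\section{Expansion Rate in Non-Viscous Cosmology}

The number density is $n=N/a^3$, with $N$ constant. Let $F$ be the probability distribution of the comoving momentum $q=a|\vec p\,|$, and write $\la F,\phi\ra=\int\phi\,dF$. We use
\be
x=\ln a,\quad \mu=ma,\quad E=\sqrt{q^2+\mu^2},\quad u=q/E,\quad \bE=\la F,E\ra .
\ee
Here $\mu$ is the comoving mass, not a chemical potential. The Friedmann equation is
\be\label{fr}
H^2=\frac{8\pi G}{3}\rho-\frac{k}{a^2}+\frac{\Lambda}{3},\qquad \rho=\frac{N\bE}{a^4}.
\ee
The constant $k$ may be any real number, since the normalization of $a$ will be fixed differently.

For each $\bE>\mu$ there is one J\"uttner distribution $J\propto q^2e^{-\beta E}$ with unit mass and mean energy $\bE$. It defines the temperature $T=1/a\beta$, the ratio $z=m/T=\beta\mu$ and the equilibrium pressure $nT$. Up to a constant, its entropy per particle is
\be\label{ent}
\cS(\mu,\bE)=\beta\bE+\ln\int_0^\infty q^2e^{-\beta E}dq,\qquad
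d\cS=\beta\,d\bE-\beta\la J,\mu/E\ra\,d\mu .
\ee

The non-viscous Universe has $F=J$ and constant $\cS$. We normalize it by $aT\to1$ as $a\to0$, so that $\cS=\cS(0,3)$ and $J$ tends to $J_0=q^2e^{-q}/2$. Its quantities carry the label ``id''. At early times, Eq.~(\ref{fr}) gives $a_{\rm id}\sim(32\pi GN)^{1/4}t^{1/2}$.

\section{\label{s:res}Expansion Rate in Bulk Viscous Cosmology}

Consider two particles with momenta $q$ and $q_*$. The cosine $c$ of the angle between them is uniform on $[-1,1]$. Put
\be
S=E+E_*,\quad P^2=q^2+q_*^2+2qq_*c,\quad s=S^2-P^2,\quad \omega=\sqrt{1-4\mu^2/s}.
\ee
Their M\o ller velocity is $v=s\omega/2EE_*$. Boosting from the centre-of-mass frame shows that each outgoing energy $E'$ is uniform between $E_\pm=(S\pm P\omega)/2$. The corresponding momenta are $q_\pm=|S\omega\pm P|/2$.

Let $b(q,q_*;q')\,dq'$ be the average over $c$ of $v$ times the distribution of $q'$. Then $\bar v=\int b\,dq'$ is the average of $v$. The Boltzmann equation~\cite{dg} reads
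\be\label{bz}
\frac{dF}{d\tau}=Q(F,F),\qquad d\tau=n\sigma\,dt=\frac{dx}{\eps},\qquad \eps=\frac{H}{n\sigma},
\ee
where the symmetric bilinear operator $Q$ is defined by
\be
\la Q(F,\tilde F),\phi\ra=\frac12\iint\Phi[\phi]\,dF(q)\,d\tilde F(q_*),\qquad
\Phi[\phi]=2\int b\,\phi(q')\,dq'-\bar v\,[\phi(q)+\phi(q_*)].
\ee
Thus $Q(F,F)=Q^+(F,F)-\nu_FF$, with $Q^+(F,F)=\iint b\,dF\,dF$ and $\nu_F=\int\bar v\,dF(q_*)$. The kinetic pressure $(n/3a)\la F,q^2/E\ra$ exceeds $nT$ by the viscous pressure
\be\label{Pi}
\Pi=-\frac{n\mu^2}{3a}\la h,1/E\ra,\qquad h=F-J .
\ee

A \emph{Big Bang solution} is a solution of Eqs.~(\ref{fr}) and (\ref{bz}) with $H>0$ on an interval $0<a<a_1$. The distribution $F$ may be any probability measure on $[0,\infty)$ for which $\bE$ is finite and locally bounded in time, and Eq.~(\ref{bz}) is understood in integrated form. We exclude cold dust, in which all particles are at rest.

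Since collisions conserve energy,
\be\label{en}
\frac{d\bE}{d\mu}=\la F,\mu/E\ra\in(0,1].
\ee
This is the continuity equation, which together with Eq.~(\ref{fr}) gives the remaining Einstein equation. It shows that $\bE$ has a limit as $a\to0$. A zero limit would imply $\bE\le\mu$, which is cold dust. We may therefore rescale $a$ so that the limit is $3$. Jensen's inequality gives $d\bE^2/d\mu\ge2\mu$, and hence
\be\label{K}
\sqrt{9+\mu^2}\le\bE\le3+\mu .
\ee
Consequently $\eps\sim a\sqrt{8\pi G/N}/\sigma$ as $a\to0$. The singularity lies at finite $t$, chosen to be $t=0$, and at $\tau=-\infty$.

We measure distributions in the space $X$ with norm
\be
\|f\|=\int_0^\infty|f|\,w\,dq,\qquad w=q^{-1}+q^{3/2}.
\ee
For any $m,\sigma,G>0$ and any real $\Lambda$, the following statements hold.

\medskip\noindent
{\bf (I) Initial state.} {\it For every $N>0$ and every real $k$ there is exactly one normalized Big Bang solution, defined for as long as the Universe expands. It satisfies $\|F-J_0\|\to0$ and $aT\to1$ as $t\to0$.}

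\medskip\noindent
{\bf (II) Viscous pressure.} {\it For every $Z>0$ there are positive constants $\eps_Z$ and $C_Z$, depending on $Z$ alone, with the following property. Suppose that throughout $0<a\le a_1$}
\be\label{adm}
ma\le Z,\qquad \eps\le\eps_Z,\qquad \frac{|k|}{a^2}+\frac{|\Lambda|}{3}\le\frac{4\pi G}{3}\rho .
\ee
{\it Then, on that interval,}
\be\label{eck}
|\Pi+3\eta H|\le C_Z\,\eps\,\eta H,\qquad \eta=\frac{T}{9\sigma}\,z^4I(z).
\ee
{\it The function $I$, defined in Eq.~(\ref{I}), is continuous and positive, with $I(0)=11/36$.}

\medskip\noindent
{\bf (III) Expansion.} {\it On the same interval, $\rho(a)>\rho_{\rm id}(a)$, where the two Universes have the same $N$, $k$ and $\Lambda$. As $t\to0$,}
\be\label{main}
\frac{a(t)}{a_{\rm id}(t)}-1\sim\frac{11}{7560}\,\eps z^4,\qquad
\frac{H(t)}{H_{\rm id}(t)}-1\sim\frac{11}{1512}\,\eps z^4,
\ee
{\it where $\eps z^4\sim(m^4/\sigma)(8\pi G/N)^{1/2}(32\pi GN)^{5/4}\,t^{5/2}$.}

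\medskip
Conditions~(\ref{adm}) always hold on some initial interval. Also, $\la J,q^2/E\ra=3/\beta$ and $q^2/E\le2(E-\mu)$ imply $\beta\ge1/2$ by Eq.~(\ref{K}). Thus $ma\le2m/T$, and the first condition covers any bounded range of $m/T$.

\section{\label{s:col}Collision Rates in Massive Gas}

The comoving mass vanishes at the singularity, so we need estimates that are uniform in $\mu$. The constants in this section do not depend on it.

\paragraph{Size of the rates.} The M\o ller velocity satisfies
\[
v^2=(1-uu_*c)^2-(1-u^2)(1-u_*^2)=(u-u_*c)^2+(1-u^2)u_*^2(1-c^2).
\]
Hence $u-u_*c\le v\le1-uu_*c$. Averaging over $c$ and using symmetry,
\be\label{v}
\max(u,u_*)\le\bar v\le1 .
\ee
Momentum is a concave function of kinetic energy and vanishes with it, so $q'\le q+q_*$. In particular, $Q$ is bounded on measures with weight $1+q$, which justifies Eq.~(\ref{en}).

Changing variables from $c$ to $P$ gives
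\be\label{b}
b=\frac{1}{4qq_*}\int_{|q-q_*|}^{q+q_*}\frac{s}{EE_*}\,\frac{q'}{E'}\,{\bf 1}_{\{q_-\le q'\le q_+\}}\,dP
=\frac{q'\,W}{4qq_*EE_*E'} .
\ee
Here $W$ is the integral of $S^2-P^2$ over the intersection of $[|q-q_*|,q+q_*]$ with $[|q'-q_*'|,q'+q_*']$, and $q_*'$ has energy $S-E'$. We set $W=0$ if $S-E'<\mu$. The second form holds because the outgoing momenta can add up to length $P$ exactly when they satisfy the triangle inequalities.

The function $W$ is continuous and symmetric between the incoming and outgoing pairs. It is positive when all four momenta are. The intersection has length at most $2\min(q,q_*,q')$, and $s\le4EE_*$. Therefore
\be\label{bb}
b\le\frac{2\min(q,q_*,q')}{qq_*}\le\frac{2}{\max(q,q_*)} .
\ee
The last bound also holds when one particle is at rest. If both are at rest, $b=0$.

For $y(q)=\max(q,\delta)^{-3/4}$ with $\delta>0$, it follows that
\be\label{neg}
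\int b\,y(q')^2dq'\le8\,y(q)\,y(q_*).
\ee
To check this, let $q\ge q_*$. If $q\le\delta$, use $\bar v\le1$. If $q_*<\delta<q$, the second bound in Eq.~(\ref{bb}) gives $6/(q\sqrt\delta)$. If $q_*\ge\delta$, the first gives $8/(q\sqrt{q_*})$. Letting $\delta\to0$ and applying H\"older's inequality,
\be\label{bw}
\int b\,\frac{dq'}{q'}\le\frac{4}{\sqrt{qq_*}},\qquad \int b\,w(q')\,dq'\le2\,[w(q)+w(q_*)].
\ee
Thus $Q$ is bounded on $X$, uniformly in $\mu$.

\paragraph{Dependence on the mass.} Let $D=\mu\,\partial_\mu$ at fixed $q,q_*,q',P$. Then $D\ln E$ and $D\ln S$ lie in $[0,1]$, and $Ds=2\mu^2S^2/EE_*$. We have $8\mu^2\le Ds\le2s$. The lower bound is $S^2\ge4EE_*$. The upper bound follows from $s\ge2\mu^2+2EE_*-2qq_*$ and
\[
2E^2E_*^2-\mu^2(E^2+E_*^2)=E^2q_*^2+E_*^2q^2\ge2EE_*qq_* .
\]
Consequently,
\[
-1\le D\ln\omega\le0,\qquad |D\ln(s/EE_*)|\le2,\qquad |Dq_\pm|\le S\omega/2\le q+q_* .
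\]
In particular, $|D\bar v|\le3$.

In the first form of Eq.~(\ref{b}), differentiating the smooth factor contributes at most $3b$. To bound the motion of the two endpoints, note that $4E_+E_-\ge s$, so $s/(EE_*E_\pm)\le4(1/q+1/q_*)$. Each endpoint then contributes to the $X$ norm at most
\[
\frac{2\min(q,q_*)}{4qq_*}\,(q+q_*)\cdot4\left[\frac1q+\frac1{q_*}+(q+q_*)^{3/2}\right]\le C\,[w(q)+w(q_*)].
\]
Integrating in $\ln\mu$, we obtain for the bilinear operators on $X$
\be\label{lip}
\|Q_\mu-Q_{\mu'}\|\le C\,|\ln(\mu/\mu')| .
\ee

\paragraph{Fast particles.} A fast particle shares its energy almost uniformly with its partner. This gives an estimate of Povzner type~\cite{pov}. For real $j\ge1$ and $\phi\in C^1$ with $\phi(0)=0$, define
\[
A\phi(q)=2\int_0^1\phi(Uq)\,dU-\phi(q),\qquad [\phi]_j=\sup_q\frac{|\phi'(q)|}{q^{j-1}} .
\]
Then
\be\label{pov}
\big|\Phi[\phi]-A\phi(q)-A\phi(q_*)\big|\le C_j[\phi]_j\,\big(E^{j-1}E_*+EE_*^{j-1}\big).
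\ee
Indeed, let $q\ge q_*$ and write $E'=E_-+U(S-2E_-)$, with $U$ uniform on $[0,1]$. Forward scattering is possible, so $E_-\le E_*$. Hence $0\le E'-UE\le E_*$ and $|q'-Uq|\le2E_*$. Replacing $q'$ by $Uq$ costs at most $C_j[\phi]_jE^{j-1}E_*$. So does replacing $\bar v$ by $1$, because $1-\bar v\le\mu/E\le E_*/E$. The terms $\phi(q_*)$ and $A\phi(q_*)$ obey the same bound.

\paragraph{Massless moments.} For $\mu=0$, integer $j$ and $c_j=(j+2)!/2$,
\be\label{mom}
\int b\,q'^{\,j}dq'=\frac{c_j}{j+1}\sum_{i=0}^j\frac{q^i\,q_*^{j-i}}{c_i\,c_{j-i}} .
\ee
This identity underlies the moment equations of Bazow et al.~\cite{baz}, and we recall why it holds. With $\xi=(1-c)/2$, we have $v=2\xi$ and $E_+E_-=\xi qq_*$. The mean of $(j+1)q'^{\,j}$ over $[E_-,E_+]$ is the coefficient of $\theta^j$ in
\[
\big[(1-q\theta)(1-q_*\theta)-(1-\xi)qq_*\theta^2\big]^{-1}.
\]
After averaging with weight $2\xi$, the coefficient of $q^iq_*^r$ is $\sum_l2\binom il\binom rl/[(l+1)(l+2)]$. By Vandermonde's identity, this equals $c_{i+r}/c_ic_r$.

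\section{\label{s:ini}Initial State in Bulk Viscous Cosmology}

We now show that every normalized Big Bang solution satisfies $\|F-J_0\|\to0$. The main difficulty is that a finite part of the energy might escape to infinite momenta as $\tau\to-\infty$. Related rigidity results for eternal non-relativistic solutions are given in~\cite{bc,lm}. Throughout this section, $\tau\le\tau_0$ for a fixed $\tau_0$.

\paragraph{All positive moments are bounded.} Take a smooth $\phi$ with compact support in $(0,\infty)$, and let $\phi_\lambda=e^{\lambda A}\phi$. Since $[(A+1)\phi]_j\le2[\phi]_j/(j+1)$,
\be\label{dec}
[\phi_\lambda]_j\le e^{-\lambda(j-1)/(j+1)}\,[\phi]_j .
\ee
Fourier inversion in $\ln q$ gives $\phi=\int\psi(\xi)\,q^{1+i\xi}d\xi$ with integrable $\psi$. The function $q^{1+i\xi}$ is an eigenfunction of $A$ with eigenvalue $-i\xi/(2+i\xi)$. By dominated convergence,
\be\label{mel}
\sup_q\frac{|\phi_\lambda(q)|}{q}\le\int|\psi(\xi)|\,e^{-\lambda\xi^2/(4+\xi^2)}d\xi\longrightarrow0\qquad(\lambda\to\infty).
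\ee

Let $j\ge2$ be an integer and suppose that $\la F,E^{j-1}\ra$ is bounded. For $j=2$ this is Eq.~(\ref{K}). By Eqs.~(\ref{bz}) and (\ref{pov}),
\[
\left|\frac{d}{d\lambda}\la F(\tau-\lambda),\phi_\lambda\ra\right|
=\big|\la F,A\phi_\lambda\ra-\la Q(F,F),\phi_\lambda\ra\big|
\le C_j[\phi_\lambda]_j\,\bE\,\la F,E^{j-1}\ra .
\]
Integrate over $0<\lambda<\infty$. The right side is integrable by Eq.~(\ref{dec}). The boundary term at infinity vanishes by Eq.~(\ref{mel}), because $\bE$ is bounded. Hence $\la F(\tau),\phi\ra\le C[\phi]_j$, with $C$ independent of $\tau$ and $\phi$.

Choose functions $\phi$ that increase to $q^j$ and have $[\phi]_j\le j+1$. Then $\la F,q^j\ra$ is bounded, and so is $\la F,E^j\ra$. By induction, all positive moments are bounded.

\paragraph{The moments become thermal.} For $j\ge2$, the function $\Phi[q^j]$ is homogeneous of degree $j$ in $(\mu,q,q_*)$. It is continuous on the closed octant. Where $E,E_*>0$, this follows from its definition by dominated convergence. Where $E$ or $E_*$ vanishes, it follows from Eq.~(\ref{pov}). Thus, for every $\delta>0$, it differs from its massless value by at most $\delta(q+q_*)^j+C_{j,\delta}\,\mu^j$.

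With $M_j=\la F,q^j\ra/c_j$, Eq.~(\ref{mom}) now gives
\[
\frac{dM_j}{d\tau}=-\frac{j-1}{j+1}M_j+\frac1{j+1}\sum_{i=1}^{j-1}M_iM_{j-i}+o(1)\qquad(\tau\to-\infty).
\]
We know that $M_1\to1$ and that each $M_j$ is bounded. Integrating from $-\infty$, we find inductively that $M_j\to1$. The numbers $c_j$ are the moments of $J_0$ and determine it, so $F\to J_0$ weakly. In particular $\la F,u\ra\to1$, and Eq.~(\ref{v}) shows that $\nu_F\to1$ uniformly in $q$.

\paragraph{Slow particles are rare.} Choose $r>0$ such that $F([0,r])\le1/64$ and $\nu_F\ge1/2$ at all sufficiently early times. The Cauchy-Schwarz inequality gives $\la F,y\ra^2\le2r^{-3/2}+2F([0,r])\la F,y^2\ra$. By Eq.~(\ref{neg}),
\[
\frac{d}{d\tau}\la F,y^2\ra\le16\,r^{-3/2}-\frac14\la F,y^2\ra .
\]
Since $y$ is bounded, integration from $-\infty$ yields $\la F,y^2\ra\le64\,r^{-3/2}$. Letting $\delta\to0$, we see that $\la F,q^{-3/2}\ra$ is bounded at early times.

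\paragraph{Convergence in norm.} Fix $q'>0$. The kernel $b$ is bounded by $4/q'$ and is continuous in $(\mu,q,q_*)$ for $q,q_*>0$. Weak convergence therefore implies that $Q^+(F,F)(q')$ tends to the massless gain term of $J_0$, which is $J_0(q')$. Since $Q^+(F,F)$ has mass at most one, Scheff\'e's lemma gives convergence in $L^1$. Now
\[
F(\tau)=\int_{-\infty}^\tau\exp\Big(-\int_{\tau'}^\tau\nu_F\Big)\,Q^+(F,F)(\tau')\,d\tau' .
\]
Thus $F$ has a density, and it tends to $J_0$ in $L^1$. The bounds on the moments of orders $2$ and $-3/2$ allow us to insert the weight $w$. We conclude that
\be\label{conv}
\|F-J_0\|\to0,\qquad \|h\|\to0,\qquad \beta\to1\qquad(a\to0).
\ee

\section{\label{s:lin}Bulk Viscosity in Massive Gas}

Fix $Z$. The pairs $(\mu,\bE)$ with $0\le\mu\le Z$ that obey Eq.~(\ref{K}) form a compact set, on which $\beta$ is continuous and positive. From now on, constants depend only on $Z$.

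Let $Lf=2Q(J,f)$ be the linearized collision operator. Its dual is
\[
L^*\phi(q)=-\nu(q)\phi(q)+\int\big[K(q,q')-\bar v(q,q')J(q')\big]\phi(q')\,dq',
\]
where $\nu=\nu_J$ and $K(q,q')=2\int b\,J(q_*)\,dq_*$. By Eq.~(\ref{v}), $1\ge\nu\ge\max(u,\nu_0)$ for some $\nu_0>0$. Equation~(\ref{bb}) and the restriction $q_*\ge q'-q$ give, for some $\kappa>0$,
\be\label{Kb}
K(q,q')\le\frac{C}{1+q}\,e^{-\kappa\max(q'-q,\,0)} .
\ee

\paragraph{A uniform spectral gap.} We adapt the usual compactness argument~\cite{dej} so that it includes $\mu=0$. Write $(\cdot,\cdot)$ for the scalar product of $L^2(J)$. The symmetry of $W$ gives $J(q)K(q,q')=J(q')K(q',q)$, $L(\phi J)=JL^*\phi$ and
\[
-(\phi,L^*\phi)=\frac14\iiint J(q)J(q_*)\,b\,\big[\phi(q)+\phi(q_*)-\phi(q')-\phi(q_*')\big]^2\,dq\,dq_*\,dq' .
\]
Since $W>0$, the right side vanishes only if $\phi(q)+\phi(q_*)$ is almost everywhere a function of $E+E_*$. By Cauchy's functional equation, $\phi$ is then a combination of $1$ and $E$.

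Conjugation by $\sqrt J$ turns $L^*$ into an operator on $L^2(dq)$. It equals $-\nu$ plus the integral operator with kernel
\[
\sqrt{K(q,q')K(q',q)}-\bar v(q,q')\sqrt{J(q)J(q')} .
\]
This kernel is continuous in $(\mu,\beta)$. By Eq.~(\ref{Kb}), it is dominated by a fixed square-integrable function, so it is continuous in Hilbert-Schmidt norm. The function $\nu$ depends continuously on $(\mu,\beta)$ in the supremum norm. For $\mu>0$ this follows from $|D\bar v|\le3$, and at $\mu=0$ from $\la J,u\ra\le\nu\le1$.

By Weyl's theorem, zero is an isolated double eigenvalue of $-L^*$. The third min-max value is positive and continuous in the parameters. It therefore has a lower bound $\gamma_0>0$ on the compact parameter set.

\paragraph{Decay in $X$.} We transfer this gap by an $L^2$--$L^\infty$ argument, in the spirit of~\cite{guo,gmm}. Use Eq.~(\ref{bw}) and Eq.~(\ref{pov}) with $\phi=q^{3/2}$, for which $A\phi=-\phi/5$. They give
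\[
\int(K+\bar vJ)\,w\,dq'\le\frac45\,q^{3/2}+C\,(q+q^{-1/2})\le\frac9{10}\,\nu w .
\]
The last inequality holds outside a fixed interval $[\delta,1/\delta]$, because $\nu\ge\nu_0$ and $\nu\to1$ uniformly as $q\to\infty$. Inside this interval,
\[
\int\frac{K(q,q')^2}{J(q')}\,dq'=\frac1{J(q)}\int K(q,q')K(q',q)\,dq'\le C .
\]
For all $q$, we therefore have
\[
|(L^*+\nu)\phi|\le\Big[\frac9{10}\,\nu\,\sup\frac{|\phi|}{w}+C\,(\phi,\phi)^{1/2}\Big]\,w .
\]

Let $|\phi|\le w$, with $\phi$ orthogonal to $1$ and $E$. Since $w\in L^2(J)$, the $L^2(J)$ norm of $e^{\lambda L^*}\phi$ is at most $Ce^{-\gamma_0\lambda}$. Put $\gamma=\min(\gamma_0,\nu_0/20)$. Let $Y$ be the supremum of $e^{\gamma\lambda}|e^{\lambda L^*}\phi|/w$ over all $q$ and a bounded range of $\lambda$ starting at zero. Duhamel's formula with the factor $e^{-\nu\lambda}$ gives
\[
Y\le C+\frac9{10}\,\frac{\nu_0}{\nu_0-\gamma}\,Y\le C+\frac{18}{19}\,Y .
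\]
Thus $Y$ is bounded independently of that range.

Let $V=\la J,(E-\bE)^2\ra$. The projection on the two conserved modes is
\[
\cP f=J\,\Big[\la f,1\ra+\frac{E-\bE}{V}\,\la f,E-\bE\ra\Big],
\]
and $L\cP=\cP L=0$. Put $\cL=L-\cP$, so that $e^{\lambda\cL}=e^{\lambda L}(1-\cP)+e^{-\lambda}\cP$. By duality, the bound on $Y$ gives
\be\label{semi}
\|e^{\lambda\cL}\|\le Ce^{-\gamma\lambda}\qquad\mbox{on }X .
\ee

\paragraph{The viscosity coefficient.} Let $g$ be the component of $1/E$ orthogonal to $1$ and $E$ in $L^2(J)$. Let $\chi$ be the solution of $-L^*\chi=g$ orthogonal to $1$ and $E$. Define
\be\label{I}
I(z)=(g,\chi)/\beta^2 .
\ee
By scaling, this depends only on $z=\beta\mu$. Since $g\ne0$, it is positive. The function $g\sqrt J$ is continuous in $L^2(dq)$, because $1/E\le1/q$. Together with the operator continuity and the uniform gap, this makes $I$ continuous down to $z=0$. The coefficient $\eta$ in Eq.~(\ref{eck}) is the Chapman-Enskog bulk viscosity with no truncation in polynomials.

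At $\mu=0$ and $\beta=1$, Eq.~(\ref{mom}) shows that $L^*$ is triangular on polynomials. Being symmetric, it has the Laguerre polynomials $\ell_j=L_j^{(2)}$ as eigenfunctions, with eigenvalues $-(j-1)/(j+1)$ for $j\ge1$. From $(\ell_j,\ell_j)=(j+1)(j+2)/2$ and $(1/q,\ell_j)=1/2$,
\be
I(0)=\frac12\sum_{j\ge2}\frac1{(j-1)(j+2)}=\frac{11}{36}.
\ee
Hence $\eta\sim11m^4/324\sigma T^3$ at high temperature, which recovers the value of~\cite{wam}.

\section{\label{s:pre}Pressure in Bulk Viscous Cosmology}

From a regular time, Eqs.~(\ref{fr}) and (\ref{bz}) form an ordinary differential equation in $X$ with a locally Lipschitz right side. Positivity is preserved because $\nu_F\le1$. By Eq.~(\ref{bw}), $d\|F\|/d\tau\le4\|F\|$, so the solution continues for as long as $H>0$. The same Lipschitz argument with weight $1+q$ gives forward uniqueness among measures of finite energy. Equation~(\ref{K}) is preserved by Eq.~(\ref{en}).

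\paragraph{Slowly varying equilibrium.} Consider a solution in $X$ on an interval starting at $a_->0$, on which Eqs.~(\ref{K}) and (\ref{adm}) hold. We have
\[
(\sigma N\eps)^2=\frac{8\pi GN}{3}\,a^2\bE-ka^4+\frac{\Lambda}{3}\,a^6 .
\]
The first term increases, and its logarithmic derivative in $x$ is at most $3$. The others are together at most half of it in absolute value. Therefore
\be\label{slow}
|d\eps/dx|\le6\eps,\qquad \eps(a')\le\sqrt3\,\eps(a)\quad\mbox{for }a'\le a .
\ee
Differentiating $J$ and using Eq.~(\ref{en}),
\be\label{dJ}
\partial_xJ=-\beta\mu^2gJ+\mu^2\la h,1/E\ra\,\frac{E-\bE}{V}\,J .
\ee
Since $\mu^2/E\le\mu$, the quantities $\bE$, $\beta$, $J$, $gJ$ and $\cP$ have bounded $x$-derivatives, the last three in $X$ or in operator norm. With Eqs.~(\ref{lip}) and (\ref{slow}), this gives
\be\label{dL}
\|\cL(\tau-\lambda)-\cL(\tau)\|\le C\,\eps(\tau)\,\lambda .
\ee

If $df/d\tau=\cL f+R$, freezing the operator at the final time gives
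\be\label{duh}
f(\tau)=e^{(\tau-\tau_-)\cL(\tau)}f(\tau_-)+\int_0^{\tau-\tau_-}e^{\lambda\cL(\tau)}\Big\{\big[\cL(\tau-\lambda)-\cL(\tau)\big]f(\tau-\lambda)+R(\tau-\lambda)\Big\}\,d\lambda .
\ee
By Eqs.~(\ref{semi}) and (\ref{dL}), the term with the operator difference is at most $C\eps_Z\sup\|f\|$. For small $\eps_Z$, it can be absorbed, and we obtain
\be\label{max}
\sup\|f\|\le C\,\big(\|f(\tau_-)\|+\sup\|R\|\big)
\ee
on every subinterval starting at $\tau_-$.

Since $\cP h=0$, Eqs.~(\ref{bz}) and (\ref{dJ}) give
\be\label{h}
\frac{dh}{d\tau}=\cL h+\Sigma+B,\qquad \Sigma=\eps\beta\mu^2gJ,\qquad
B=Q(h,h)-\eps\mu^2\la h,1/E\ra\,\frac{E-\bE}{V}\,J .
\ee
Here $\|\Sigma\|\le C\eps\mu^2$ and $\|B\|\le C(\|h\|+\eps\mu^2)\|h\|$. Let $Y(a)$ now be the supremum of $\|h\|$ on $[a_-,a]$. Equation~(\ref{max}) yields
\[
Y\le C\,\big[\,\|h(a_-)\|+Y^2+\eps\mu^2(1+Y)\big].
\]
If $\|h(a_-)\|$ and $\eps_Z$ are small, the continuous function $Y$ cannot reach $1/4C$. It follows that
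\be\label{hb}
\|h(a)\|\le C\,\big(\|h(a_-)\|+\eps\mu^2\big).
\ee

\paragraph{Existence and uniqueness.} Take $Z=1$. Choose $a_0$ so small that Eq.~(\ref{K}) implies Eq.~(\ref{adm}) on $(0,a_0]$. Let $F_1,F_2$ be two solutions on $[a_-,a_0]$ with the same $N$ and $k$. Suppose that they obey Eq.~(\ref{K}) and stay within distance $\delta$ of $J_0$. Compare them at equal $a$, using the $\tau$, $J$, $\cP$ and $\cL$ of the first. Their difference $f=F_1-F_2$ satisfies
\[
\frac{df}{d\tau}=\cL f+\cP f+Q(F_1+F_2-2J,f)+\Big(1-\frac{\eps_1}{\eps_2}\Big)Q(F_2,F_2).
\]
Both $\|\cP f\|$ and $|1-\eps_1/\eps_2|$ are bounded by $C|\bE_1-\bE_2|$. By Eq.~(\ref{en}),
\[
|\bE_1-\bE_2|\le C\|f(a_-)\|+ma_0\sup\|f\| .
\]
Moreover, $\|J-J_0\|$ is small when $a_0$ is. For small $\delta$ and $a_0$, Eq.~(\ref{max}) therefore gives
\be\label{stab}
\sup_{[a_-,a_0]}\|F_1-F_2\|\le C\,\|F_1(a_-)-F_2(a_-)\| .
\ee

Any two normalized Big Bang solutions meet these conditions for small $a_0$, by Eq.~(\ref{conv}). The right side of Eq.~(\ref{stab}) tends to zero as $a_-\to0$. The two solutions thus agree up to $a_0$, and afterwards by forward uniqueness.

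For existence, take a sequence $\alpha_i\downarrow0$. Start a solution $F^{(i)}$ at $a=\alpha_i$ from the J\"uttner distribution with $\bE=3+m\alpha_i$. It obeys Eq.~(\ref{K}), and Eq.~(\ref{hb}) gives $\|h^{(i)}\|\le C\eps\mu^2$ on $[\alpha_i,a_0]$. Hence $\|F^{(i)}(a)-J_0\|$ is small for small $a$, uniformly in $i$.

Applying Eq.~(\ref{stab}) with $a_-=\alpha_i$ to $F^{(i)}$ and $F^{(l)}$, $l>i$, shows that the sequence is Cauchy in $X$, uniformly on compact subsets of $(0,a_0]$. Its limit is a non-negative solution obeying Eq.~(\ref{K}), and so is a normalized Big Bang solution. This proves (I).

\paragraph{Eckart's law.} Let $Z$ be arbitrary again, and consider the Big Bang solution under conditions~(\ref{adm}). Letting $a_-\to0$ in Eq.~(\ref{hb}) gives $\|h\|\le C\eps\mu^2$, and hence $\|B\|\le C\eps^2\mu^4$. By Eq.~(\ref{slow}) and the derivative bounds above,
\[
\|\Sigma(\tau-\lambda)-\Sigma(\tau)\|\le C\,\eps^2\mu^2\lambda,
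\]
with $\eps$ and $\mu$ evaluated at $\tau$.

Apply Eq.~(\ref{duh}) to $h$ with $\tau_-\to-\infty$, and subtract
\[
\int_0^\infty e^{\lambda\cL(\tau)}\Sigma(\tau)\,d\lambda=\eps\beta\mu^2\chi J .
\]
This identity holds because multiplication by $J$ maps $L^2(J)$ boundedly into $X$. What remains is bounded by
\be
\|h-\eps\beta\mu^2\chi J\|\le C\int_0^\infty e^{-\gamma\lambda}\big(\eps^2\mu^2\lambda+\eps^2\mu^4\big)\,d\lambda\le C\,\eps^2\mu^2 .
\ee
Now $1/E\le w$, and $\la\chi J,1/E\ra=\beta^2I(z)$ is bounded away from zero. Equation~(\ref{Pi}) becomes
\be\label{fin}
\frac{\Pi}{nT}=-\frac13\,\eps z^4I(z)\,\big[1+O(\eps)\big],
\ee
with a constant depending only on $Z$. This is Eq.~(\ref{eck}), and (II) is proved. We decrease $\eps_Z$ if necessary, so that $\Pi<0$ throughout the interval.

\section{\label{s:hub}Hubble Parameter in Bulk Viscous Cosmology}

Equations~(\ref{ent}), (\ref{Pi}), (\ref{en}) and (\ref{fin}) give
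\be
\frac{d\cS}{dx}=-\frac{3\Pi}{nT}=\eps z^4I(z)\,\big[1+O(\eps)\big]>0 .
\ee
The viscous and the ideal Universe start from the same value $\cS(0,3)$. Since $\cS$ increases with $\bE$, we have $\rho(a)>\rho_{\rm id}(a)$ on the interval of (II).

As $a\to0$, the product $\eps z^4$ is asymptotically proportional to $a^5$, and $\partial\cS/\partial\bE=\beta\to1$. Integration gives
\be
\bE-\bE_{\rm id}\sim\cS-\cS(0,3)\sim\frac{11}{180}\,\eps z^4 .
\ee
The curvature and $\Lambda$ terms in Eq.~(\ref{fr}) are the same for both Universes. Since $\bE\to3$, at equal scale factor
\be
\frac{\rho(a)}{\rho_{\rm id}(a)}-1\sim\frac{11}{540}\,\eps z^4,\qquad
\frac{H(a)}{H_{\rm id}(a)}-1\sim\frac{11}{1080}\,\eps z^4 .
\ee

The age of the Universe is $t(a)=\int dx/H$, and $\eps z^4/H$ is asymptotically proportional to $a^7$. Therefore
\[
t_{\rm id}(a)-t(a)\sim\frac17\cdot\frac{11}{1080}\,\frac{\eps z^4}{H} .
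\]
Multiplying by $H$ converts this into the difference of $\ln a$ at equal times, which is the first relation in Eq.~(\ref{main}). For the second, we use $d\ln H_{\rm id}/dx\to-2$. The coefficient at equal times is then $11/1080-2\cdot11/7560=11/1512$. Finally, substituting $z\sim ma$, $\eps\sim a\sqrt{8\pi G/N}/\sigma$ and $a\sim(32\pi GN)^{1/4}t^{1/2}$ gives the stated time dependence. This proves (III).

\section{Conclusions}

A massive hard-sphere gas has only a two-parameter family of homogeneous and isotropic histories that begin at a Big Bang, apart from cold dust. The parameters are $N$ and $k$, as for the ideal fluid. Initial equilibrium, anticipated by Tod for massless particles, follows here from positivity and finite energy alone. Data outside this family cannot be continued back to a Big Bang through an expanding solution with non-negative distribution and finite energy.

Along these histories, Eckart's law holds with the exact Chapman-Enskog coefficient and a relative error of order $H/n\sigma$. The error stays under control at the singularity, where $\Pi/nT$ itself vanishes as $t^{5/2}$.

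For this gas, the behaviour $a\propto t^{1/3}$ and the viscosity-dependent curvature proposed in~\cite{taw} do not occur. The leading law is $a\propto t^{1/2}$, and $k$ is a free constant. Viscosity converts expansion work into heat, which raises the energy density and makes the expansion faster by the amounts in Eq.~(\ref{main}).

The proofs cover one classical species with a constant isotropic cross section, and take the Boltzmann equation as the matter model at all densities. The constants $\eps_Z$ and $C_Z$ come from a compactness argument and are not explicit. We make no claim that they remain uniform as $m/T\to\infty$.

\end{document}
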